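\documentclass[twocolumn,aps,prl,amsmath]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Generalized Green-Kubo relation without mixing:
Existence, non-uniqueness and breakdown of steady states
in uniformly sheared granular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the generalized Green-Kubo relation for uniformly sheared granular
disks without the mixing hypothesis on which it has so far rested.
An energy bound, uniform in time and valid for any particle number, density and
shear rate, shows that every limit point of the Abel-summed Green-Kubo formula
is an average over a steady state with Gaussian tails.
We also prove that the hypothesis is false whenever the cell has room for one
lane per particle. For disks the steady state then depends on the initial
temperature. For spheres the energy grows as $t^{2}$, the fastest rate possible,
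and the Green-Kubo viscosity is infinite.
\end{abstract}

\maketitle

Exact formulas for steady states far from equilibrium are rare, and one of the
most useful is the generalized Green-Kubo relation~\cite{Morriss87,Evans08}.
Chong, Otsuki and Hayakawa extended it, together with the integral fluctuation
theorem, to sheared granular particles whose dynamics is irreversible~\cite{COH}.
The extension was later carried over to nonequilibrium initial
ensembles~\cite{HO13}, and the conditions under which such formulas have a
long-time limit have been clarified~\cite{JPR11,EWSR16}.
However, the step from finite times to a steady state remains an assumption in
these works. Reference~\cite{COH} postulates mixing, and concludes that the
steady state exists and is fixed by the particle number, volume and shear rate.
Rigorous steady states are known for the sheared inelastic Boltzmann equation
with nearly elastic pseudo-Maxwell collisions~\cite{Carrillo25}, but we know of
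no such result for the underlying many-particle dynamics. Without a thermostat,
it is not even clear that the energy stays finite.
In this Letter, we address these questions for the deterministic model of
Ref.~\cite{COH}. It is shown that in two dimensions steady states always exist
and obey a Green-Kubo relation, with no hypothesis on the dynamics.
It is further shown that the mixing hypothesis and the uniqueness deduced from
it are false in general, and that in three dimensions even existence can fail.

We consider $N\ge2$ particles of unit mass and unit diameter in dimension $D=2$
or $3$. The cell has sides $L_x$, $L_y$ (and $L_z$) larger than $2$, with
Lees-Edwards boundary conditions~\cite{LE72}. The positions and peculiar momenta
obey the SLLOD equations
\begin{equation}
\dot{\bf r}_i={\bf p}_i+\kappa\cdot{\bf r}_i,\qquad
\dot{\bf p}_i=\sum_{j\ne i}{\bf F}_{ij}-\kappa\cdot{\bf p}_i ,
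\label{sllod}
\end{equation}
where $\kappa_{\lambda\mu}=\dot\gamma\delta_{\lambda x}\delta_{\mu y}$ and
$\dot\gamma>0$. Let ${\bf r}_{ij}$ be the separation of $i$ from the nearest
image of $j$, with length $r_{ij}$ and direction $\hat{\bf r}_{ij}$.
The contact force is
\begin{equation}
{\bf F}_{ij}=\hat{\bf r}_{ij}\,[f(1-r_{ij})-\gamma(1-r_{ij})\,\dot r_{ij}],
\label{force}
\end{equation}
with $f(x)=kx^{a}$ and $\gamma(x)=\tau f'(x)$ for $x>0$, and $f=\gamma=0$
otherwise. The constants $k,\tau>0$ are arbitrary, and $1\le a\le3/2$.
This includes the linear spring-dashpot model ($a=1$) and the viscoelastic
Hertzian model ($a=3/2$). The internal energy is
$H_0=\sum_i{\bf p}_i^2/2+\sum_{i<j}V(r_{ij})$ with $V(r)=\int_r^1f(1-s)\,ds$,
and
\begin{equation}
\dot H_0=-\dot\gamma\sigma_{xy}-2{\cal R}.
\label{balance}
\end{equation}
Here $\sigma_{xy}=\sum_ip_i^xp_i^y+\sum_{i<j}r_{ij}^yF_{ij}^x$ is the shear
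stress times the volume, and
${\cal R}=\frac12\sum_{i<j}\gamma(1-r_{ij})\dot r_{ij}^2\ge0$.

The phase point ${\bf\Gamma}$ is taken to include the periodic offset of the
sliding images, so that the dynamics is autonomous~\cite{Petravic97}.
We fix $\sum_i{\bf p}_i=0$, since otherwise the energy grows trivially through
the total momentum. Let $\langle\cdots\rangle_\beta$ be the average over initial
points with weight $e^{-\beta H_0}$. The finite-time result of Ref.~\cite{COH}
reads
\begin{equation}
\langle A(t)\rangle_\beta=\langle A(0)\rangle_\beta
+\int_0^tds\,\langle A(s)\Omega(0)\rangle_\beta ,
\label{finite}
\end{equation}
where $\Omega=\beta\dot H_0-\Lambda$ is the dissipation function and
$\Lambda=-2\sum_{i<j}\gamma(1-r_{ij})$ is the phase-space compression factor.
The mixing hypothesis is that
\begin{equation}
\langle A(t)B(0)\rangle_\beta-\langle A(t)\rangle_\beta\langle B(0)\rangle_\beta
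\to0\quad(t\to\infty)
\label{mixing}
\end{equation}
for arbitrary phase variables $A$ and $B$. We shall not use it.
Hereafter, $C$ and $c$ denote positive constants that depend only on the
parameters of the model, and also on $\beta$ in ensemble averages.

Let us first remove the main obstacle to controlling the energy, which is that
the dashpot damps only the normal component of a relative velocity. Define
\begin{equation}
w(r)=\int_r^1\frac{\gamma(1-s)}{s}\,ds,\qquad
\tau\le\frac{w(r)}{f(1-r)}\le\frac{\tau}{r}
\label{w}
\end{equation}
for $r<1$, and $w=0$ for $r\ge1$. Write $w_{ij}=w(r_{ij})$.
The dissipative part of Eq.~(\ref{force}) is exactly
\begin{equation}
\dot w_{ij}{\bf r}_{ij}
=\frac{d}{dt}(w_{ij}{\bf r}_{ij})-w_{ij}\dot{\bf r}_{ij}.
\end{equation}
We absorb the total derivative into the momentum by setting
$\boldsymbol\pi_i={\bf p}_i-{\bf s}_i$ with ${\bf s}_i=\sum_jw_{ij}{\bf r}_{ij}$.
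Then $\sum_i\boldsymbol\pi_i=0$, $|{\bf s}_i|\le N\tau k$, and
\begin{eqnarray}
\dot{\boldsymbol\pi}_i+\kappa\cdot{\bf p}_i
&=&\sum_j[f(1-r_{ij})\hat{\bf r}_{ij}-w_{ij}\dot{\bf r}_{ij}]
\nonumber\\
&=&-\sum_jw_{ij}(\boldsymbol\pi_{ij}+{\bf b}_{ij}).
\label{align}
\end{eqnarray}
Here $\boldsymbol\pi_{ij}=\boldsymbol\pi_i-\boldsymbol\pi_j$, and for pairs in
contact
${\bf b}_{ij}={\bf s}_i-{\bf s}_j+\kappa\cdot{\bf r}_{ij}
-f(1-r_{ij})\hat{\bf r}_{ij}/w_{ij}$.
This vector is antisymmetric in $i,j$, and by Eq.~(\ref{w}) its length is at
most $b\equiv2N\tau k+\dot\gamma+1/\tau$.
The contact force has thus become an isotropic alignment force with a bounded
offset. A related shift is known for the Cucker-Smale flocking model on a
line~\cite{Ha19}. The variables $({\bf r},\boldsymbol\pi)$ also show that the
flow is well defined for almost every initial point~\cite{note-flow}.

We now prove that, for all $t\ge0$,
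\begin{subequations}
\label{bounds}
\begin{eqnarray}
H_0(t)&\le&C_*[1+H_0(0)]\qquad\qquad\;\;(D=2),
\label{bound2}\\
H_0(t)&\le&C_*[1+H_0(0)](1+t)^2\quad(D=3),
\label{bound3}
\end{eqnarray}
\end{subequations}
with a constant $C_*$ that does not depend on the trajectory.
As in the theory of consensus dynamics~\cite{HT13}, we use partial sums of the
largest velocities. For a Cartesian component $\alpha$, a set $G$ of particles
and a number $R>0$, let
\begin{equation}
\Phi_G=\sum_{i\in G}\pi_i^\alpha-\frac R2|G|(N-|G|),\qquad M=\max_G\Phi_G .
\end{equation}
The empty and full sets are allowed, and give $\Phi_G=0$.
Taking $G=\{i\}$ and its complement shows that $|\pi_i^\alpha|\le M+RN/2$.
Also $M\le\sum_i|\pi_i^\alpha|$. For a ``cross pair'' $i\in G$, $j\notin G$,
\begin{equation}
(\Phi_{G\setminus\{i\}}-\Phi_G)+(\Phi_{G\cup\{j\}}-\Phi_G)=R-\pi_{ij}^\alpha .
\label{swap}
\end{equation}
Hence a maximizing set has $\pi_{ij}^\alpha\ge R$ for all its cross pairs.
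Forces within $G$ cancel, and
$\sum_{i\in G}{\bf p}_i=N^{-1}\sum_{\rm cross}({\bf p}_i-{\bf p}_j)$.
Equation~(\ref{align}) therefore gives
\begin{equation}
\dot\Phi_G=-\sum_{\rm cross}\Bigl[w_{ij}(\pi_{ij}^\alpha+b_{ij}^\alpha)
+\delta_{\alpha x}\frac{\dot\gamma}{N}(p_i^y-p_j^y)\Bigr].
\label{dPhi}
\end{equation}
Choose $R=b$. The contact terms are then nonnegative for a maximizing set,
so $M$ cannot increase if $\alpha\ne x$. Thus
\begin{equation}
|p_i^\alpha(t)|^2\le C[1+H_0(0)]\qquad(\alpha\ne x).
\label{transverse}
\end{equation}
For $\alpha=x$, it follows that $\dot M\le C[1+H_0(0)]^{1/2}$.
Since the potential energy is bounded, this proves Eq.~(\ref{bound3}).

For $D=2$ the last term in Eq.~(\ref{dPhi}) cannot act for long, because
particles that drift past each other in $y$ must meet. Let
$P=1+\sup_{t,i,j}|p_i^y-p_j^y|$, and take $\alpha=x$ and $R=C_0P\ge6b$.
Consider a time interval on which $\pi_{ij}^x\ge R/2$ for all cross pairs of $G$.
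Suppose that $y_i-y_j$, followed continuously, changes by an amount between
$lL_y$ and $(l+1)L_y$ in absolute value. Then $i$ traverses at least $l-1$ bands
of unit width, each centered on a row of images of $j$. A traversal lasts at
least $1/P$. During it, the separation $x$ from a fixed image in that row obeys
$|\dot x-\pi_{ij}^x|\le b$, so that
\[
\dot x\ge R/3,\qquad \pi_{ij}^x+b_{ij}^x\ge\dot x/2 .
\]
Particle $i$ therefore crosses at least $C_0/(3L_x)-2$ unit squares centered on
images of $j$. In these squares $w_{ij}\ge w_0\equiv w(1/\sqrt2)$, and hence
\begin{equation}
\int_{\rm traversal}\!\!dt\,w_{ij}(\pi_{ij}^x+b_{ij}^x)
\ge\frac{w_0}{2}\Bigl(\frac{C_0}{3L_x}-2\Bigr)\ge\frac{\dot\gamma L_y}{N}
\end{equation}
for a large enough constant $C_0$. The contact term is nonnegative at all other
times. Each cross pair thus adds at most $2\dot\gamma L_y/N$ to $\Phi_G$,
and $\Phi_G$ increases by at most $C_1=\dot\gamma L_yN/2$, however long the
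interval is.

Enlarge $C_0$ so that $R>4C_1$. Let $M$ attain its maximum over $[0,t]$ at $t_2$.
We may assume $M(t_2)>0$. Let $G$ be a maximizing set at $t_2$, and let
$[t_1,t_2]$ be the longest interval in $[0,t_2]$ on which all its cross pairs
have $\pi_{ij}^x\ge R/2$. If $t_1>0$, some cross pair has $\pi_{ij}^x=R/2$ at
$t_1$, and Eq.~(\ref{swap}) gives
\[
M(t_1)\ge\Phi_G(t_1)+R/4\ge M(t_2)-C_1+R/4>M(t_2),
\]
a contradiction. Hence $t_1=0$ and $M(t)\le M(0)+C_1$.
Together with Eq.~(\ref{transverse}), this proves Eq.~(\ref{bound2}).

We can now pass to long times. Let $A$ be bounded by a polynomial in the momenta.
Averaging Eq.~(\ref{finite}) over $t$ with the weight $\nu e^{-\nu t}$, as in
Zubarev's method~\cite{Zubarev74}, we obtain
\begin{equation}
[A]_\nu=\langle A(0)\rangle_\beta
+\int_0^\infty ds\,e^{-\nu s}\langle A(s)\Omega(0)\rangle_\beta ,
\label{abel}
\end{equation}
where $[A]_\nu=\nu\int_0^\infty dt\,e^{-\nu t}\langle A(t)\rangle_\beta$.
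By Eq.~(\ref{bounds}), both integrals converge absolutely for every $\nu>0$ in
both dimensions. For $D=2$ there is, moreover, an $\eta>0$ with
\begin{equation}
\sup_{t\ge0}\,\langle e^{\eta H_0(t)}\rangle_\beta<\infty ,
\label{gauss}
\end{equation}
so the integral in Eq.~(\ref{finite}) is bounded uniformly in $t$.

The construction of Krylov and Bogoliubov~\cite{KB37} now applies for $D=2$.
Observe each trajectory from a random starting time, exponentially distributed
with mean $1/\nu$. Outside a set of arbitrarily small probability, independent
of $\nu$, these trajectories stay in a compact region where $\dot{\bf\Gamma}$ is
bounded. By the Arzel\`a-Ascoli and Prokhorov theorems, any sequence $\nu\to0$
has a subsequence $\nu_n$ along which the ensemble of trajectories converges
weakly. A time shift by $s$ changes the ensemble by $O(\nu s)$ in total
variation, so the limit is stationary. Its members are locally uniform limits of
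solutions, and hence solve the equations of motion whenever the particle centers
are distinct. We denote the average over this steady state by
$\langle\cdots\rangle_{\rm ss}$. Equation~(\ref{gauss}) provides uniform
integrability and gives $\langle e^{\eta H_0}\rangle_{\rm ss}<\infty$. Therefore
\begin{equation}
\langle A\rangle_{\rm ss}=\langle A(0)\rangle_\beta+\lim_{n\to\infty}
\int_0^\infty\!ds\,e^{-\nu_ns}\langle A(s)\Omega(0)\rangle_\beta
\label{GK}
\end{equation}
for all continuous $A$ of polynomial growth simultaneously, and also for the
shear stress~\cite{note-stress}.

Equation~(\ref{GK}) is the generalized Green-Kubo relation without mixing.
It holds for disks at any $N$, density, shear rate and damping. Whenever the
integral in Eq.~(\ref{finite}) converges as $t\to\infty$, the subsequence and
the factor $e^{-\nu_ns}$ can be dropped, and the formula of Ref.~\cite{COH} is
recovered.

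We next show that more cannot be expected in two respects: the steady state in
Eq.~(\ref{GK}) may depend on $\beta$, and the factor $(1+t)^2$ in
Eq.~(\ref{bound3}) is optimal. Write $(\xi,\zeta)=(x,y)$ for $D=2$ and
$(\xi,\zeta)=(y,z)$ for $D=3$, and let $\ell$ be the side of the cell along
$\zeta$. Suppose that
\begin{equation}
N<\ell ,
\label{room}
\end{equation}
so that each particle can have its own lane. This allows arbitrarily large $N$
at fixed density in an elongated cell. No other parameter is restricted.
We shall construct, for every large $U$, a nonempty open set ${\cal O}_U$ of
initial points on which, for all $t\ge0$,
\begin{equation}
H_0(t)\ge cU^2\;\;(D=2),\qquad H_0(t)\ge cU^2t^2\;\;(D=3).
\label{lanes}
\end{equation}
Ordering into lanes is familiar from simulations of thermostatted
fluids~\cite{Erpenbeck84}. The difficulty here is that the set must have
positive measure, although neighboring lanes keep colliding. We shall find that
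these grazing contacts cool the motion across the lanes so quickly that their
total impulse is finite. The sliding then never stops.

Label the particles so that $\zeta_1<\dots<\zeta_N<\zeta_{N+1}\equiv\zeta_1+\ell$,
with all other indices understood cyclically. Let
$\delta_i=1-(\zeta_{i+1}-\zeta_i)$, and let $r_i$ be the distance from $i$ to
the nearest image of $i+1$ in the next lane. While all $\delta_i<1/2$, only
neighboring lanes interact. Set $v_i=\pi_i^\zeta$, $e_i=v_i-v_{i+1}$, and
\begin{gather}
F_i=(1-\delta_i)f(1-r_i)/r_i,\nonumber\\
S_i=(1-\delta_i)w(r_i),\qquad T_i=F_i+w(r_i)\dot\delta_i .\nonumber
\end{gather}
The first line of Eq.~(\ref{align}) gives the exact equations
\begin{equation}
\dot\zeta_i=v_i+S_{i-1}-S_i,\qquad \dot v_i=T_{i-1}-T_i .
\label{lane-eq}
\end{equation}
Thus $\dot\delta=e-QS$ and $\dot e=-QT$, where $(QS)_i=2S_i-S_{i-1}-S_{i+1}$.
The sliding motion is described by
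\[
u_i=\pi_{i+1}^\xi-\pi_i^\xi+\delta_{D,2}\,\dot\gamma(1-\delta_i),
\]
and, for $D=3$, also by $\tilde u_i=\pi_{i+1}^x-\pi_i^x$.

Let $\bar V(\delta)$ and $\bar F(\delta)=\bar V'(\delta)$ be the averages of
$V(r_i)$ and $F_i$ over the $D-1$ sliding coordinates at fixed $\delta_i=\delta$.
They vanish for $\delta\le0$. For small $\delta>0$, contact occurs on a patch of
radius of order $\delta^{1/2}$. There $F=O(\delta^a)$ and
$\partial_\delta F=f'(1-r)(1-\delta)^2/r^2+O(\delta^{a+1})$. It follows that
\begin{equation}
\bar V\asymp\delta^{q+1},\quad\bar F\asymp\delta^{q},\quad
\bar F'\asymp\delta^{q-1},\quad q=a+\frac{D-1}{2},
\label{powers}
\end{equation}
where $\asymp$ means that the ratio lies between $c$ and $C$.
We put $\theta=(q-1)/(q+1)$. Then $1/5\le\theta\le3/7$, and $\theta\ge1/3$ for
$D=3$. The motion across the lanes is measured by
$E=\sum_i[v_i^2/2+\bar V(\delta_i)]$.

Divide the time axis into consecutive windows $n=n_0,n_0+1,\dots$ of lengths
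$K/\epsilon_n$, where $\epsilon_n=n^{-4/3}$ and $K=6N^2\ell+2$.
With $t_0=n_0^{7/3}$, one has $t+t_0\ge\epsilon_n^{-7/4}$ throughout window $n$.
We shall choose first $U$ and then $n_0$ large, and the constants $C,c$ in the
construction depend on neither. The set ${\cal O}_U$ is defined by
\begin{gather}
\delta_i<0,\qquad\sum_iv_i^2<\epsilon_{n_0}^2,\qquad
\tfrac32U<|u_i|<\tfrac52NU,\nonumber\\
|\tilde u_i+\dot\gamma t_0u_i|<1\quad(D=3).
\label{open}
\end{gather}
It is nonempty by Eq.~(\ref{room}), as the choice $p_j^\xi=2Uj+{\rm const}$
shows. We claim that in window $n$, with $\epsilon=\epsilon_n$,
\begin{gather}
E\le2\epsilon^2,\qquad U\le|u_i|\le3NU,\nonumber\\
U\le\frac{|\tilde u_i|}{\dot\gamma(t+t_0)}\le3NU\quad(D=3).
\label{hyp}
\end{gather}
These inequalities imply Eq.~(\ref{lanes}). We prove them by continuity:
assuming that they hold up to some time, we show that they hold strictly there.

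Put $\Delta=\epsilon^{1-\theta}$, so that $\Delta^{q+1}=\epsilon^2$,
$\Delta^q=\epsilon^{1+\theta}$ and $\Delta^{q-1}=\epsilon^{2\theta}$.
Equations~(\ref{w}), (\ref{powers}) and (\ref{hyp}) give $|v_i|\le2\epsilon$,
$\delta_i\le C\Delta$, $F_i\le C\Delta^a$, $|\dot\delta_i|\le C\Delta$, and
\begin{equation}
S_i=\tau F_i[1+O(\Delta)],\qquad T_i=F_i[1+O(\Delta)].
\label{ST}
\end{equation}
Let $F_{\rm tot}=\sum_iF_i$, and let $\xi_i$ be the separation of $i+1$ and $i$
along $\xi$. From Eq.~(\ref{align}),
\begin{gather}
\dot\xi_i=u_i+O(F_{\rm tot}),\qquad\dot u_i=O(UF_{\rm tot}),\nonumber\\
d\tilde u_i/dt=-\dot\gamma u_i+O\bigl(U(t+t_0)F_{\rm tot}\bigr).
\label{slide}
\end{gather}
All integrals below run over an arbitrary subinterval of one window, unless
stated otherwise.

First, we bound the impulse. The virial ${\cal V}=\sum_jv_j(\zeta_j-j\ell/N)$ is
$O(\epsilon)$, because $\sum_jv_j=0$. By Eq.~(\ref{lane-eq}),
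\[
\dot{\cal V}=\sum_i\bigl[v_i^2-S_ie_i-T_i(\ell/N-1+\delta_i)\bigr].
\]
A contact requires $\delta_i>0$, and $\ell/N>1$. Using Eq.~(\ref{ST}), we find
\begin{equation}
\int dt\,F_{\rm tot}\le C\epsilon .
\label{impulse}
\end{equation}
In particular, $\int dt\,|\dot e_i|\le C\epsilon$.

Second, we replace $F_i$ by $\bar F_i=\bar F(\delta_i)$, using the method of
averaging~\cite{BM61}. With ${\cal D}=\int dt\sum_i\bar F_i'e_i^2$, we shall
show that
\begin{subequations}
\label{avg}
\begin{align}
\Bigl|\int dt\,(F_i-\bar F_i)\Bigr|&\le C\epsilon^{2\theta},
\label{avg0}\\
\Bigl|\int dt\,(F_i-\bar F_i)e_i^m\Bigr|
&\le\frac CU\epsilon^{m-1}({\cal D}+\epsilon^{2+\theta})
\label{avg12}
\end{align}
\end{subequations}
for $m=1,2$. We drop the index $i$. For $D=2$ let $F^*=F$. For $D=3$ let
$F^*(\delta,y)$ be the average of $F$ over $x$, and put
$Y^*=\int_0^xdx'(F-F^*)$. Here $x$ and $y$ are measured from the nearest row of
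images, and $Y^*$ vanishes between the rows. The function $Y^*$ is periodic in
$x$, and $Y^*$, $\partial_yY^*$ and $\dot\delta\,\partial_\delta Y^*$ are all
$O(\Delta^a)$. Moreover, $\dot x=\tilde u+O(1)$, $\dot y=O(U)$ and
$d\tilde u/dt=O(|\tilde u|)$. The chain rule then gives
\[
F-F^*=\frac{d}{dt}\frac{Y^*}{\tilde u}+O\Bigl(\frac{\Delta^aU}{|\tilde u|}\Bigr).
\]
Since $a=q-1$ for $D=3$, both $Y^*/\tilde u$ and the remainder are
$O(\epsilon^{2\theta+7/4})$. Multiplying by $e^m$ with $m=0,1,2$ and integrating
by parts, we obtain a contribution $O(\epsilon^{m-1+2\theta+7/4})$.
This is $o(\epsilon^{m+1+\theta})$ because $\theta>1/4$, and so it is covered by
Eq.~(\ref{avg}) for large $n_0$.

In either dimension, $Y=\int_0^\xi d\xi'(F^*-\bar F)$ is periodic in $\xi$, with
$|Y|\le C\bar F$ and $|\partial_\delta Y|\le C\bar F'$. It satisfies
\[
F^*-\bar F=\frac{d}{dt}\frac Yu+\frac{Y\dot u}{u^2}
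-(F^*-\bar F)\frac{\dot\xi-u}{u}-\frac{\dot\delta\,\partial_\delta Y}{u}.
\]
Multiply by $e^m$ and integrate, using Eqs.~(\ref{slide}) and (\ref{impulse}).
The first term, after integration by parts, and the second term give
$O(\epsilon^{m+1+\theta}/U)$. The third gives $O(\Delta^a\epsilon^{m+1}/U)$,
which is smaller since $\theta<1/2$. In the last we use
$|\dot\delta|\le|e|+CF_{\rm tot}$. It gives $O(\epsilon^{2\theta}/U)$ for $m=0$,
and $O(\epsilon^{m-1}({\cal D}+\epsilon^{2+2\theta})/U)$ for $m=1,2$.
This proves Eq.~(\ref{avg}).

Third, we consider ${\cal E}=E-\tau\sum_i\bar F_ie_i$, which differs from $E$ by
$O(\epsilon^{2+\theta})$. Equation~(\ref{lane-eq}) yields the identity
\begin{eqnarray}
\dot{\cal E}&=&\sum_i\bigl\{-\tau\bar F_i'e_i^2-(F_i-\bar F_i)e_i
-w(r_i)\dot\delta_ie_i\nonumber\\
&&\quad+\,\tau\bar F_i'e_i(QS)_i+\bar F_i[Q(\tau T-S)]_i\bigr\}.
\end{eqnarray}
By Eqs.~(\ref{ST}) and (\ref{impulse}), the last three terms integrate to
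$O(\epsilon^{3-\theta})$, $O(\epsilon^{2+2\theta})$ and $O(\epsilon^3)$,
respectively. All are $o(\epsilon^{2+\theta})$. With Eq.~(\ref{avg12}) for $m=1$
we get, for large $U$ and $n_0$,
\begin{equation}
\int dt\,\dot{\cal E}\le-\frac\tau2{\cal D}+\frac CU\epsilon^{2+\theta}.
\label{cool}
\end{equation}
Thus, if ${\cal E}\le\epsilon^2$ at the start of a window, $E$ stays strictly
below $2\epsilon^2$ within it.

Fourth, we show that ${\cal E}\le\epsilon_{n+1}^2$ at the end of that window.
Equations~(\ref{impulse}) and (\ref{avg0}) give
$\int dt\sum_i\bar F_i\le C\epsilon^{2\theta}$. Hence the first $1/\epsilon$
time units contain an instant $t'$ with
$\sum_i\bar F_i\le C\epsilon^{1+2\theta}=o(\Delta^q)$, and therefore with
$\sum_i\bar V(\delta_i)=o(\epsilon^2)$. If ${\cal E}(t')\le\epsilon^2/2$, the
assertion follows from Eq.~(\ref{cool}). Otherwise
$\sum_jv_j^2\ge\epsilon^2/2$ at $t'$. Since $\sum_jv_j=0$, two consecutive values
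among the ordered $v_j(t')$ are then separated by a gap of width at least
$\epsilon/N^2$.

Some $v_j$ must enter the middle third of this gap before the window ends.
If none did, the separation of two particles from opposite sides of the gap
would change by at least $(K-1)/(3N^2)-C\epsilon>2\ell$, which the ordering
forbids. Take a smooth $\varphi\ge0$ that vanishes outside the gap, equals $1$
on its middle third, and has $|\varphi''|\le C/\epsilon^2$. Then
$\sum_j\varphi(v_j)$ rises from $0$ to at least $1$, at the rate
$\sum_iT_i[\varphi'(v_{i+1})-\varphi'(v_i)]$. Integrating from $t'$ to the end of
the window, and using the Schwarz inequality and Eq.~(\ref{impulse}), we find
\[
1\le\frac{C}{\epsilon^2}\int dt\sum_iF_i|e_i|
\le\frac{C}{\epsilon^{3/2}}\Bigl(\int dt\sum_iF_ie_i^2\Bigr)^{1/2}.
\]
Equation~(\ref{avg12}) for $m=2$ and the bound $\bar F\le C\Delta\bar F'$ turn
this into $c\epsilon^3\le C\Delta{\cal D}+C\epsilon^{3+\theta}$. Hence
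\begin{equation}
{\cal D}\ge c\,\epsilon^{2+\theta}.
\end{equation}
For large $U$, Eq.~(\ref{cool}) now gives
${\cal E}\le\epsilon_n^2-c\epsilon_n^{2+\theta}$ at the end of the window.
This is below $\epsilon_{n+1}^2$ for large $n_0$, because
$\epsilon_n^2-\epsilon_{n+1}^2\le\frac83\epsilon_n^{11/4}$ and $\theta<3/4$.
Since ${\cal E}<\epsilon_{n_0}^2$ initially, induction shows that the first
inequality in Eq.~(\ref{hyp}) is always strict.

For the other two, we sum Eq.~(\ref{impulse}) over the windows. The total
impulse is at most $C\sum_n\epsilon_n\le Cn_0^{-1/3}$.
Equations~(\ref{open}) and (\ref{slide}) then give
\begin{align}
u_i(t)&=u_i(0)+O(Un_0^{-1/3}),\nonumber\\
\tilde u_i(t)&=-\dot\gamma(t+t_0)[u_i(0)+O(Un_0^{-1/3})]+O(1).\nonumber
\end{align}
For large $n_0$, these inequalities are strict as well.
This completes the proof of Eqs.~(\ref{hyp}) and (\ref{lanes}).

Let us draw the consequences, starting with $D=2$. Let $A$ be a continuous
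function of $H_0$ that increases from $0$ for $H_0\le2C_*$ to $1$ for
$H_0\ge2C_*+1$. Let $B=\max(1-H_0,0)$. By Eq.~(\ref{bound2}), a trajectory that
starts with $H_0\le1$ has $A=0$ forever, so
\begin{equation}
\langle A(t)B(0)\rangle_\beta=0\quad\mbox{for all }t\ge0.
\label{AB}
\end{equation}
On the other hand, fixing a large $U$ in Eq.~(\ref{lanes}) gives
\begin{equation}
0<{\rm Prob}_\beta({\cal O}_U)\le\langle A(t)\rangle_\beta
\le{\rm Prob}_\beta(H_0>1).
\label{memory}
\end{equation}
Since $\langle B\rangle_\beta>0$, the mixing hypothesis~(\ref{mixing}) is false
at every $\beta$. Furthermore, the right-hand side of Eq.~(\ref{memory}) tends to
zero as $\beta\to\infty$. Thus $\langle A\rangle_{\rm ss}$ is positive for each
$\beta$ and tends to zero with the initial temperature, whichever subsequences
are used in Eq.~(\ref{GK}). The steady state is therefore not determined by
$N$, the cell and $\dot\gamma$, and the initial ensemble cannot be chosen freely.

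For $D=3$, mixing fails by the same argument, with $A$ taken as a function of
$\sum_i(p_i^y)^2$ and with Eq.~(\ref{transverse}) in place of
Eq.~(\ref{bound2}). In addition, Eqs.~(\ref{bound3}) and (\ref{lanes}) give
\begin{equation}
\langle H_0(t)\rangle_\beta\asymp t^2\qquad(t\to\infty).
\end{equation}
A finite fraction of the ensemble escapes to infinite energy, so no normalized
steady state is approached, even after time averaging. From Eq.~(\ref{balance})
and ${\cal R}\ge0$, we obtain for small $\nu$
\begin{equation}
-\dot\gamma[\sigma_{xy}]_\nu\ge\nu\bigl([H_0]_\nu-\langle H_0(0)\rangle_\beta\bigr)
\ge c/\nu .
\end{equation}
The viscosity given by the Green-Kubo formula~(\ref{abel}) thus diverges as
$\nu\to0$, for every shear rate and however strong the damping is.

Finally, we show that weaker forms of these anomalies persist without
Eq.~(\ref{room}), at any packing fraction below close packing, provided that all
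sides of the cell are large. One can then arrange the particles, without
contacts, in two blocks stacked along $\zeta$, such that the centers in different
blocks differ in $\zeta$ by more than $1$ on both sides. For $D=3$ we also
require each block to extend less than $L_y-1$ along $y$. Give all particles in
a block the same velocity $\dot{\bf r}_i$, and let the blocks slide past each
other along $\xi$ at a large speed. Since Eq.~(\ref{sllod}) is equivalent to
$\ddot{\bf r}_i=\sum_j{\bf F}_{ij}$, no contact ever occurs.

If the positions are perturbed by at most $c$ and the relative velocities by at
most $c/t$, there is still no contact up to time $t\ge1$. These initial points
have probability at least $ct^{-D(N-1)}$. For $D=2$ this gives
$\langle A(t)\rangle_\beta\ge ct^{-2(N-1)}$ for the variable in Eq.~(\ref{AB}).
The correlation in Eq.~(\ref{mixing}) therefore cannot decay faster than this
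power, and exponential mixing is impossible. For $D=3$ these trajectories have
$H_0(t)\ge ct^2$ for large $t$, so that
\begin{equation}
\langle H_0(t)^m\rangle_\beta\ge c\,t^{2m-3(N-1)} .
\end{equation}
The Green-Kubo integral for $H_0^m$ thus diverges for $m\ge3N/2$. This is in
sharp contrast to Eq.~(\ref{gauss}), which keeps all moments bounded for disks.

In this Letter, we have proved that sheared granular disks always possess steady
states with Gaussian tails, and that these obey the Green-Kubo
relation~(\ref{GK}) without any mixing hypothesis. We have also proved that, when
$N<\ell$, mixing fails, the steady state of disks remembers the initial
temperature, and spheres reach no steady state. The finite-time identities of
Refs.~\cite{COH,HO13}, including the integral fluctuation theorem, are not
affected. Our constants depend on $N$, and the set ${\cal O}_U$ may have very
small probability, so there is no conflict with simulations that observe a
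reproducible sheared state. Whether the subsequence in Eq.~(\ref{GK}) can always
be dropped remains open. So do uniqueness in a large square cell, and the
boundedness of the mean energy in a large cubic cell, at fixed density.

\begin{thebibliography}{99}

\bibitem{Morriss87}
G.~P. Morriss and D.~J. Evans, Phys. Rev. A {\bf 35}, 792 (1987).

\bibitem{Evans08}
D.~J. Evans and G.~P. Morriss, {\it Statistical Mechanics of Nonequilibrium
Liquids}, 2nd ed. (Cambridge University Press, Cambridge, 2008).

\bibitem{COH}
S.-H. Chong, M. Otsuki, and H. Hayakawa, arXiv:0906.1930;
see also Phys. Rev. E {\bf 81}, 041130 (2010).

\bibitem{HO13}
H. Hayakawa and M. Otsuki, Phys. Rev. E {\bf 88}, 032117 (2013).

\bibitem{JPR11}
V. Jak\v{s}i\'c, C.-A. Pillet, and L. Rey-Bellet,
Nonlinearity {\bf 24}, 699 (2011).

\bibitem{EWSR16}
D.~J. Evans, S.~R. Williams, D.~J. Searles, and L. Rondoni, arXiv:1602.05808.
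The necessary and sufficient condition given there, $\Omega$T-mixing, is the
convergence of the integral in Eq.~(\ref{finite}) itself.

\bibitem{Carrillo25}
J.~A. Carrillo, K.~F. Chan, R. Duan, and Z. Li, arXiv:2505.13960.

\bibitem{LE72}
A.~W. Lees and S.~F. Edwards, J. Phys. C {\bf 5}, 1921 (1972).

\bibitem{Petravic97}
For the use of such an extended phase space, see J. Petravic and D.~J. Evans,
Phys. Rev. Lett. {\bf 78}, 1199 (1997).

\bibitem{Ha19}
S.-Y. Ha, J. Kim, J. Park, and X. Zhang,
Arch. Ration. Mech. Anal. {\bf 231}, 319 (2019).

\bibitem{note-flow}
In these variables the vector field is locally Lipschitz unless two centers
coincide, even for the discontinuous $\gamma$ of the linear model.
The momenta grow at most exponentially in either time direction, and the Jacobian
$\exp\int ds\,\Lambda$ is bounded above and below on bounded time intervals.
A trajectory of bounded energy that reaches $r_{ij}=0$ spends a time at least
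$c\rho$ in the region $r_{ij}<\rho$, whose volume is $O(\rho^D)$.
Its initial point therefore lies in a set of measure $O(\rho^{D-1})$ for every
small $\rho$. We discard this null set throughout.

\bibitem{HT13}
J.~M. Hendrickx and J.~N. Tsitsiklis,
IEEE Trans. Autom. Control {\bf 58}, 214 (2013).

\bibitem{Zubarev74}
D.~N. Zubarev, {\it Nonequilibrium Statistical Thermodynamics}
(Consultants Bureau, New York, 1974).

\bibitem{KB37}
N. Kryloff and N. Bogoliouboff, Ann. Math. {\bf 38}, 65 (1937).

\bibitem{note-stress}
The stress extends continuously to $r_{ij}=0$. It is discontinuous only for
$a=1$, at points with $r_{ij}=1$ and $\dot r_{ij}\ne0$. Every limiting trajectory
has continuously differentiable positions, and so visits such points at
countably many times at most. By stationarity they have probability zero, and
weak convergence applies to $\sigma_{xy}$.

\bibitem{Erpenbeck84}
J.~J. Erpenbeck, Phys. Rev. Lett. {\bf 52}, 1333 (1984).

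\bibitem{BM61}
N.~N. Bogoliubov and Y.~A. Mitropolsky, {\it Asymptotic Methods in the Theory of
Non-Linear Oscillations} (Gordon and Breach, New York, 1961).

\end{thebibliography}

\end{document}
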